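\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimh}{\dim_{\mathrm H}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lip}{Lip}
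\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Bounded continued fractions and power denominators]{Bounded Hurwitz continued fractions and approximation with power denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a power-saving equidistribution theorem for real or Gaussian fractions $a/q$ whose denominator is a power of a fixed integer. The test functions are products of arbitrarily many observables along the geodesic ending at $a/q$. They may occupy all of this geodesic except an arbitrarily small proportion at its end.

As a consequence, the complex numbers $z$ with bounded Hurwitz partial quotients for which $|z-a/b^n|<|b|^{-\tau n}$ holds for infinitely many $n$ form a set of Hausdorff dimension $2/\tau$, for every $1<\tau<2$. For $\tau>2$ there are no such numbers. We also obtain an exact dimension formula when the approximation constant is prescribed, and an approximate counting form of Zaremba's conjecture for powers of Gaussian integers. All the results have real counterparts, proved at the same time.
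\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
An irrational real number has bounded partial quotients precisely when it is badly approximable. Such numbers form a null set, which has full Hausdorff dimension by a theorem of Jarn\'ik \cite{Jar}. Although they stay away from all rationals, they may be unusually close to rationals of a prescribed shape. For instance, given an integer $b\geq 2$, the number $\sum_n b^{-2^n}$ has bounded partial quotients \cite{Sha}, and its partial sums $a/q$ approximate it to within $2q^{-2}$. The relation between rational and $b$-adic approximation is studied further in \cite{AB}.

How many badly approximable numbers behave in this way? The real numbers lying within $b^{-\tau n}$ of a fraction $a/b^n$ for infinitely many $n$ form a set of dimension $1/\tau$ when $\tau\geq1$ \cite{BF}. If continued fractions and $b$-ary expansions are independent, then codimensions should add when this set is intersected with a set of numbers with bounded partial quotients. Bugeaud and Durand \cite{BD} made predictions of this kind for the middle-third Cantor set.

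The usual tool for such problems is a measure on the badly approximable numbers with decaying Fourier transform, as constructed by Kaufman \cite{Kau}. Pollington, Velani, Zafeiropoulos, and Zorin \cite{PVZZ} used these measures to prove Khintchine-type laws for denominators composed of finitely many primes. However, decay of order $|n|^{-\beta}$ only detects neighborhoods of radius $q^{-\tau}$ of the fractions $a/q$ when $\tau<1/(1-\beta)$. To reach every $\tau<2$ in this way, one would need the badly approximable numbers to form a Salem set, which is not known.

In the complex plane, the role of regular continued fractions is played by Hurwitz continued fractions. Bugeaud, Gonz\'alez Robert, and Hussain \cite{BGH} developed their dimension theory for large partial quotients, and they pointed out that sets with restricted partial quotients are harder to handle because the symbolic space is not a Markov shift. Bounded Hurwitz partial quotients again characterize badly approximable numbers \cite{Gon,Hin}, and these numbers have full dimension \cite{DK}.

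Here we determine the dimension of the intersection described above for every exponent $1<\tau<2$, for both real and complex numbers. We work in the space of lattices, so no symbolic coding is needed.

To state the results, let $(\OO,\F,d)$ be either $(\Z,\R,1)$ or $(\Z[i],\C,2)$. For $c\geq 0$, put
\[
\Bad(c):=\Big\{z\in\F:\ \liminf_{y\in\OO,\ |y|\to\infty}|y|\dist(yz,\OO)>c\Big\}.
\]
Thus $\Bad:=\Bad(0)$ is the set of irrational numbers with bounded regular or Hurwitz partial quotients. Fix a non-empty finite set $S$ of primes of $\OO$, and let $\QQ_S$ consist of the non-zero elements of $\OO$ whose prime factors belong to $S$. For an infinite set $\QQ\subseteq\QQ_S$, such as the set of powers of a base, define
\[
W_{\QQ}(\tau):=\big\{z\in\F:\ \dist(z,q^{-1}\OO)<|q|^{-\tau}\text{ for infinitely many }q\in\QQ\big\}.
\]

\begin{theorem}\label{T:dim}
Let $1<\tau<2$ and let $\QQ\subseteq\QQ_S$ be infinite.
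\begin{enumerate}[\rm i.]
\item We have $\dimh\big(\Bad\cap W_{\QQ}(\tau)\big)=d/\tau$.
\item There is $c_0=c_0(S,\tau)>0$ such that every $0\leq c\leq c_0$ satisfies
\[
\dimh\big(\Bad(c)\cap W_{\QQ}(\tau)\big)=\dimh\Bad(c)+\frac d\tau-d.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Only the exponent $\tau=2$ is left undecided. Indeed, $W_{\QQ}(\tau)=\F$ when $\tau\leq1$, and $\Bad\cap W_{\QQ}(\tau)$ is empty when $\tau>2$.
\end{remark}

Theorem \ref{T:dim} rests on an equidistribution theorem, which is the core of the paper. Let $X:=\SL_2(\F)/\SL_2(\OO)$ and
\[
x_t(z):=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}\SL_2(\OO)\in X .
\]
For a reduced fraction $a/q$, the orbit $x_t(a/q)$ leaves for the cusp at time $2\log|q|$. Its part up to time $\log|q|$ already determines $a$, up to boundedly many choices. Nevertheless, products of observables cannot distinguish it from a Lebesgue-random orbit until almost twice that time.

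\begin{theorem}\label{T:equi}
For each $1<\tau<2$ there is $\kappa=\kappa(S,\tau)>0$ with the following property. Let $q\in\QQ_S$, $n\geq1$, and $t_1,\dots,t_n\in[0,\tau\log|q|]$. Let $f:\F/\OO\to\C$ and $w_1,\dots,w_n:X\to\C$ be bounded by $1$ in modulus and satisfy
\[
\Lip(f)+\sum_{j=1}^n\Lip(w_j)\leq|q|^{\kappa}.
\]
Then, for $V(z):=f(z)\prod_{j=1}^n w_j(x_{t_j}(z))$, we have
\[
\frac1{\#(\OO/q)^\times}\sum_{a\in(\OO/q)^\times}V(a/q)=\int_{\F/\OO}V(z)\,dz+O(|q|^{-\kappa}).
\]
The implied constant depends only on $S$ and $\tau$.
\end{theorem}

Equidistribution of the points $x_t(a/q)$ at one time, or on average over time, is well studied; see \cite{DS,ELS}. The point of Theorem \ref{T:equi} is that $\kappa$ is independent of $n$. It therefore applies to events of polynomially small probability, such as staying in a compact set.

This brings us to Zaremba's conjecture, which asks for an absolute bound $M$ such that every denominator has a coprime numerator with all partial quotients at most $M$. Bourgain and Kontorovich \cite{BK} proved it for almost all positive integers. Gonz\'alez Robert, Hussain, and Shulga \cite{GHS} studied its analog for Hurwitz continued fractions and constructed numerators for powers of certain Gaussian integers by folding. We obtain a large supply of approximate solutions for every base. Below, $a_j$ and $q_j$ are the partial quotients and the denominators of the convergents.

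\begin{theorem}\label{T:zar}
For each $0<\delta<1$ there is $M=M(S,\delta)$ such that, for every large $q\in\QQ_S$, at least $|q|^{d-\delta}$ classes $a\in(\OO/q)^\times$ satisfy
\[
|a_{j+1}(a/q)|\leq M\quad\text{whenever}\quad|q_j(a/q)|\leq|q|^{1-\delta}.
\]
\end{theorem}

The closest earlier method is that of Moshchevitin, Murphy, and Shkredov \cite{MMS}. Through expansion in $\SL_2(\Z/q\Z)$, it controls a real continued fraction outside a block in the \emph{middle}; see also the decorrelation theorem of Kim and Lee \cite{KL}. An uncontrolled block in the middle does not place $a/q$ within $|q|^{-\tau}$ of a uniformly badly approximable number. For this purpose the block must be at the end. The preprints of Shkredov \cite{Shk} and Zhang \cite{Zha} announce Zaremba's conjecture over $\Z$, and the count announced in \cite{Shk} is stronger than Theorem \ref{T:zar} for powers of a rational prime. They concern neither Gaussian integers nor an asymptotic formula such as Theorem \ref{T:equi}, and we do not use them.

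Our proof removes the observables in short blocks, starting from the end. If the last block were correlated with the preceding ones, the same would hold after each of polynomially many rational translations. Repeated use of the Cauchy--Schwarz inequality then produces a random path of numerators whose two endpoints predict a product taken along the whole path, for all these translations at once. Multiple mixing shows that there are too few possible endpoints for this to happen. Combining an auxiliary Hecke symmetry, large deviations, and a count of close pairs is an idea that goes back to Linnik's ergodic method; see \cite{ELMV,Ven} for related arguments.

Section \ref{S:not} lists our notation, and Section \ref{S:lat} recalls the mixing estimates that we quote. Section \ref{S:arith} contains two arithmetic estimates. Theorems \ref{T:equi}, \ref{T:dim}, and \ref{T:zar} are proved in Sections \ref{S:equi}, \ref{S:dim}, and \ref{S:zar}, respectively. Section \ref{S:end} describes what remains open.

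\section{Frequently used notation}\label{S:not}
\begin{enumerate}[1.]
\item Unless stated otherwise, implied constants depend only on $S$ and $\tau$.
\item $q\in\QQ_S$ is large, $Q:=|q|$, and $\Omega:=(\OO/q)^\times$. Thus $\#\Omega\asymp Q^d$.
\item $\E$ denotes an average, and $\E_a$ is the uniform average over $\Omega$.
\item $\rad(q)$ is the product of the primes dividing $q$, so $|\rad(q)|\ll1$. We freely use that a non-zero element of $\OO$ of size $Q^{O(1)}$ has $Q^{o(1)}$ divisors.
\item $\mathbf e(z):=\exp(2\pi i\operatorname{Re}z)$. The characters of $\F/\OO$ are the maps $z\mapsto\mathbf e(nz)$ with $n\in\OO$.
\item $G:=\SL_2(\F)$, $\Gamma:=\SL_2(\OO)$, and $I$ is the identity matrix. We write
\[
u(\xi):=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\quad
\Delta(\omega):=\begin{pmatrix}\omega&0\\0&\omega^{-1}\end{pmatrix},\quad
g_t:=\Delta(e^{t/2}),\quad
\iota:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
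\]
A \emph{rotation} is a matrix $\Delta(\omega)$ with $|\omega|=1$.
\item Quotients of $G$ carry the Haar probability measure and the metric induced by a fixed right-invariant Riemannian metric. We put $\|\phi\|:=\sup|\phi|+\Lip(\phi)$.
\item $B(z,r)$ is the closed ball in $\F$ with center $z$ and radius $r$.
\end{enumerate}

\section{Translations and the space of lattices}\label{S:lat}
\subsection{Definitions and basic properties}
We identify $h\Gamma\in X$ with the lattice $h\OO^2$. Let $\lambda(x)$ be the square of the least supremum norm of a non-zero vector of $x$. The function $\lambda$ is bounded and invariant under rotations, $\log\lambda$ is Lipschitz, and $\{\lambda\geq c\}$ is compact for $c>0$. The set $\{\lambda<c\}$ has measure $O(c)$, and the injectivity radius at $x$ is $\gg\lambda(x)$. Since
\[
\min_t\max\{e^t|yz-x|^2,e^{-t}|y|^2\}=|y||yz-x|
\]
when the right-hand side is non-zero, we have
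\begin{equation}\label{E:dani}
\Bad(c)=\Big\{z\in\F:\liminf_{t\to\infty}\lambda(x_t(z))>c\Big\}.
\end{equation}
Conjugation $h\mapsto g_thg_{-t}$ multiplies $h_{12}$ by $e^t$ and $h_{21}$ by $e^{-t}$. Also, if $h_{11}+\xi h_{21}\neq0$, then
\begin{equation}\label{E:hol}
u(\xi)h=l\,u(\xi'),\qquad \xi'=\frac{h_{12}+\xi h_{22}}{h_{11}+\xi h_{21}},
\end{equation}
where $l\in G$ is lower triangular with first column $(h_{11}+\xi h_{21},h_{21})$.

For non-zero $N\in\OO$, let $\Gamma_1(N)$ be the group of $\gamma\in\Gamma$ with $\gamma_{21}\equiv0$ and $\gamma_{11}\equiv\gamma_{22}\equiv1$ modulo $N$. Its index is at most $|N|^{2d}$. Put
\[
Y_N:=G/\Gamma_1(N),\qquad y_t(z):=g_tu(z)\Gamma_1(N).
\]
If $N=k^4$ and $r\in k^{-2}\OO$, then $u(-r)\Gamma_1(N)u(r)\subseteq\Gamma$. Hence $\pi_r(h\Gamma_1(N)):=hu(r)\Gamma$ defines a $G$-equivariant map $Y_N\to X$, and
\begin{equation}\label{E:pi}
\pi_r(y_t(z))=x_t(z+r).
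\end{equation}

\subsection{Mixing}
\begin{proposition}\label{P:mix}
There are absolute constants $0<\theta<1$ and $C_0>0$ such that, for all $N$ and all bounded Lipschitz functions $\phi,\psi$ on $Y_N$ with $\int\phi=0$:
\begin{enumerate}[\rm i.]
\item $\int_{Y_N}\phi(u(\xi)y)\psi(y)\,dy\ll|N|^{C_0}(1+|\xi|)^{-\theta}\|\phi\|\|\psi\|$ for $\xi\in\F$;
\item $\int_{\F/\OO}\phi(y_t(z))\,dz\ll|N|^{C_0}e^{-\theta t}\|\phi\|$ for $t\geq0$.
\end{enumerate}
\end{proposition}

These are the standard consequences of the uniform spectral gap for congruence subgroups \cite{GJ}; see \cite[Section 9]{Ven}, and \cite{KM} for the thickening argument that gives the second estimate. The passage from Sobolev norms to $\|\cdot\|$ is made by convolution, at the cost of decreasing $\theta$.

\begin{proposition}\label{P:multi}
Let $p\in S$ and $m\geq1$. There is $\theta_m>0$ with the following property. Let $k$ be a power of $p$, let $n\leq m$, and let $r_1,\dots,r_n\in k^{-2}\OO$ be pairwise incongruent modulo $k^{-1}\OO$. If $\Theta_j:X\to\C$ satisfy $|\Theta_j|\leq1$ and $\Lip(\Theta_j)\leq L$, where $L\geq1$, then
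\[
\int_{Y_{k^4}}\prod_{j=1}^n\Theta_j(\pi_{r_j}y)\,dy=\prod_{j=1}^n\int_X\Theta_j+O_m(L|k|^{-\theta_m}).
\]
\end{proposition}

\begin{proof}
Let $G_p$ be $\SL_2$ over the completion at $p$ of the fraction field of $\OO$. By strong approximation, $X$ and $Y_{k^4}$ are quotients of $(G\times G_p)/\SL_2(\OO[1/p])$ by compact open subgroups of $G_p$. On this space, $\Theta\circ\pi_r$ is the composition of the lift of $\Theta$ with $u(-r)\in G_p$. The elements $u(r_i-r_j)\in G_p$, $i\neq j$, have norm at least $|k|$. The action is mixing at a polynomial rate in the norm \cite{GMO}. So, for smooth compactly supported functions, the theorem of Bj\"orklund, Einsiedler, and Gorodnik \cite[Theorem 1.4]{BEG} bounds the error by a negative power of $|k|$ times a product of Sobolev norms of fixed order.

In general, restrict $\Theta_j$ to $\{\lambda\geq\epsilon\}$ and convolve at scale $\epsilon$. This changes $\Theta_j$ by $O(L\epsilon)$ in $L^1$, keeps it bounded by $1$, and makes its Sobolev norms $\epsilon^{-O_m(1)}$. Take $\epsilon$ to be a small negative power of $|k|$.
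\end{proof}

\section{Arithmetic estimates}\label{S:arith}
We need to know that the position of $y_t(a/q)$ remains unpredictable given either of two pieces of information about $a$. The first is a small cube containing $a/q$. The second is a long stretch of the orbit just before time $t$.

\subsection{First estimate: equidistribution in small cubes}
For a positive integer $P$, divide $\F/\OO$ into cubes of side $1/P$. Let $\II$ be the partition of $\Omega$ according to the cube containing $a/q$.

\begin{proposition}\label{P:cubes}
There is $\delta_1=\delta_1(\tau)>0$ such that the following holds for every sufficiently small $\alpha=\alpha(S,\tau)>0$. Suppose that $N\rad(q)\mid q$ and
\[
|N|\leq Q^\alpha,\qquad Q^{1/2}\leq e^t\leq Q^\tau,\qquad P\leq Q^{2\alpha}\max\{1,e^t/Q\}.
\]
If $F$ is $\II$-measurable with $|F|\leq1$, and $\phi$ is a function on $Y_N$ with $\int\phi=0$, then
\[
\E_aF(a)\phi(y_t(a/q))\ll Q^{-\delta_1}\|\phi\|.
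\]
\end{proposition}

\begin{proof}
Assume $\|\phi\|=1$. Put $\delta_0:=\theta^2/200$, $\delta_2:=\frac1{10}\min\{\delta_0,\theta(2-\tau)\}$, and $\delta_1:=\delta_2/4$.

\smallskip\noindent\textbf{Case I: $e^t\leq Q^{1+\delta_0}$.}
We bound the Fourier coefficients of $\psi(z):=\phi(y_t(z))$ as in \cite[Section 3]{Ven}. Translate $z$ by $\xi e^{-t}$, average over $|\xi|\leq Z:=e^{\theta t/3}$, and apply the Cauchy--Schwarz inequality. By both parts of Proposition \ref{P:mix},
\[
|\widehat\psi(n)|^2\leq\E_{\xi,\xi'}\Big|\int_{\F/\OO}\phi(u(\xi)y_t(z))\overline{\phi(u(\xi')y_t(z))}\,dz\Big|\ll|N|^{C_0}(Z^{-\theta}+Z^2e^{-\theta t}).
\]
Hence $\widehat\psi(n)\ll Q^{-\theta^2/13}$ for all $n\in\OO$, if $\alpha$ is small.

Regard $F$ as a step function on $\F/\OO$. Convolve $F$ and $\psi$ with Schwartz kernels of integral one whose frequencies are bounded by $PQ^{\delta_0}$ and $e^tQ^{\delta_0}$, respectively. This changes our average by $O(Q^{-\delta_0})$, because $\Lip(\psi)\ll e^t$ and a proportion $O(P(x+1/Q))$ of the points $a/q$ lies within $x$ of a face of a cube. By M\"obius inversion, it remains to bound $O(1)$ complete averages modulo divisors $q'$ of $q$ with $|q'|\asymp Q$. Each is a sum over pairs of frequencies with $q'\mid n+n'$. The number of pairs is
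\[
\ll(PQ^{\delta_0})^d(1+e^tQ^{\delta_0-1})^d\ll Q^{12\delta_0},
\]
provided $\alpha\leq\delta_0$. As $12\delta_0-\theta^2/13<-\delta_0$, the case follows.

\smallskip\noindent\textbf{Case II: $e^t>Q^{1+\delta_0}$.}
We use the arithmetic form of van der Corput's method; compare \cite{BM}. Put $H:=Q^2e^{-t}$ and $N':=N\rad(q)$. Then $Q^{2-\tau}\leq H\leq Q^{1-\delta_0}$ and $Q/P\geq HQ^{-2\alpha}$. We may restrict $a$ to one class modulo $N'$.

Write $a\bar a-bq=1$ and $\gamma_a:=\left(\begin{smallmatrix}-a&b\\q&-\bar a\end{smallmatrix}\right)$. A direct computation gives
\[
g_tu(a/q)=\iota\,\Delta(q/Q)\,g_{\log H}\,u(-\bar a/q)\,\gamma_a^{-1}.
\]
The matrix $\gamma_a$ normalizes $\Gamma_1(N)$, and its coset depends only on $a$ modulo $N$. Therefore $\phi(y_t(a/q))=\psi(\bar a/q)$ for a function $\psi$ on $\F/\OO$ with $|\psi|\leq1$ and $\Lip(\psi)\ll H$. Moreover, $\int\psi\ll|N|^{C_0}H^{-\theta}$ by Proposition \ref{P:mix}. Up to a uniform error $O(Q^{-\delta_2})$, we may thus replace $\psi$ with a trigonometric polynomial of bounded $L^2$ norm and frequencies $0<|n|\leq\rho Q$, where
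\[
\rho:=HQ^{\delta_2-1}\leq Q^{-9\delta_2}.
\]
Sort the frequencies by their greatest common divisor with $q$. We are left with $Q^{o(1)}$ averages $\E F(a)A(a)$, where $q'\mid q$, $|q'|\geq\rho^{-1}$, and
\[
A(a)=\sum_{|n|\leq\rho|q'|,\ \gcd(n,q')=1}\beta_n\mathbf e(n\bar a/q'),\qquad\sum_n|\beta_n|^2\ll1.
\]
Parseval's identity gives $\E|A|^2\ll|N|^d$ on our class.

Since the prime factors of $q'$ are bounded, we can write $q'=q_1^2q_2$ with $|q_1|\asymp\min\{|q'|^{1/2},\rho^{-3/4}\}$. Then
\begin{equation}\label{E:q1}
\rho^{-1/2}\ll|q_1|\ll\rho^{-3/4},\qquad|q_2|\ll1+Q\rho^{3/2}\ll HQ^{-3\delta_2}.
\end{equation}
Shift $a$ by $2N'q_2j$, with $j\in\OO$ and $|j|\leq Q^{\delta_2}$. For $\alpha\leq\delta_2/3$, these shifts are $O(Q^{-\delta_2}Q/P)$. So each of them changes $F$ on a proportion $O(|N|^dQ^{-\delta_2})$ of the class. Averaging over $j$, using the Cauchy--Schwarz inequality, and separating the diagonal, we get
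\begin{equation}\label{E:vdc}
|\E FA|^2\ll|N|^{2d}Q^{-\delta_2}+\E_{j\neq j'}\sum_{n,n'}|\beta_n\beta_{n'}|\,|K_h(n,n')|.
\end{equation}
Here $h:=2N'q_2(j-j')$ and
\[
K_h(n,n'):=\E_y\,\mathbf e\Big(\frac{ny-n'y(1+hy)^{-1}}{q'}\Big),
\]
where $y=\bar a$ runs over one class modulo $N'$ in $\OO/q$. Note that $1+hy$ is invertible modulo $q$.

Replace $y$ with $y+N'q_1x$. As $q'\mid hq_1^2$, the numerator increases by $N'q_1x\big(n-n'(1+hy)^{-2}\big)$ modulo $q'$. Averaging over $x$, we see that $|K_h(n,n')|$ is at most the proportion of $y$ for which
\begin{equation}\label{E:stat}
N'\big(n(1+hy)^2-n'\big)\equiv0\pmod{q_1q_2}.
\end{equation}
This congruence forces $q_2\mid N'(n-n')$. So each row and each column of $K_h$ has $O(|N|^d(1+\rho|q_1|^2)^d)$ non-zero entries. Subtracting \eqref{E:stat} for two solutions $y,y'$ gives $q_1\mid4N'^2(j-j')(y-y')$, because $n$ and $1+h(y+y')/2$ are coprime to $q'$. Hence
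\[
|K_h(n,n')|\ll|N|^{3d}\,|\gcd(j-j',q)|^d\,|q_1|^{-d}.
\]
The average of $|\gcd(j-j',q)|^d$ over $j\neq j'$ is $Q^{o(1)}$. By Schur's test and \eqref{E:q1}, the last term of \eqref{E:vdc} is
\[
\ll Q^{o(1)}|N|^{4d}(|q_1|^{-1}+\rho|q_1|)^d\ll Q^{o(1)}|N|^{4d}\rho^{1/4}.
\]
Altogether, our average is $\ll|N|^{O(1)}Q^{-\delta_2/2+o(1)}$, which suffices for small $\alpha$.
\end{proof}

\begin{corollary}\label{C:dens}
In the setting of Proposition \ref{P:cubes}, assume $\alpha\leq\delta_1/8$ and let $\eps_1\geq Q^{-\delta_1/20}$ be small. Let $\chi$ be a probability density on $G$, supported within $\eps_1$ of $I$, with $\|\chi\|\ll\eps_1^{-7}$. For $C\in\II$, let $D_C$ be the density on $Y_N$ of $g\,y_t(a/q)$, where $a$ is uniform in $C$ and $g$ is independent with density $\chi$. Then, weighting cells by their size,
\[
\E_C\int_{Y_N}|D_C-1|\ll\eps_1^{1/2}.
\]
\end{corollary}

\begin{proof}
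Suppose that the image of $y$ in $X$ satisfies $\lambda\geq\eps_1^{1/2}$. Then $g\mapsto g^{-1}y$ is injective near the support of $\chi$. So $D_C(y)$ is the average over $C$ of $\phi_y(y_t(a/q))$, where $\int\phi_y=1$ and $\|\phi_y\|\ll|N|^{2d}\eps_1^{-7}$. Applying Proposition \ref{P:cubes} to $\phi_y-1$ and to the signs of $D_C(y)-1$, we obtain $\E_C|D_C(y)-1|\ll Q^{-\delta_1/2}\eps_1^{-7}\leq\eps_1$. The remaining $y$ have measure $O(\eps_1^{1/2})$, and $\int|D_C-1|=2\int\max\{1-D_C,0\}$.
\end{proof}

\subsection{Second estimate: close pairs}
Define
\[
\BB(\varrho,\epsilon,\zeta):=\{h\in G:\ |h_{12}|\leq\varrho,\ \ |h_{11}-1|\leq\epsilon,\ \ |h_{22}-1|\leq\epsilon,\ \ |h_{21}|\leq\zeta\}.
\]
The next result is a version of Linnik's basic lemma (cf.\ \cite{ELMV}). It is essential that it loses no power of $|N|$ or $\epsilon$ compared with the volume prediction.

\begin{proposition}\label{P:pairs}
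Let $p^v$ be the exact power of a prime $p$ dividing $q$, and let $N\mid p^v$. Suppose that $\epsilon,\zeta\in(0,1/2)$ satisfy
\begin{equation}\label{E:paircond}
|N|^2\leq\min\{Q\epsilon^2\zeta,\ e^t\epsilon\zeta,\ \epsilon|p^v|\},\qquad e^t\zeta\leq Q.
\end{equation}
Then the number of $(a,a')\in\Omega^2$ with $y_t(a'/q)\in\BB(\epsilon,\epsilon,\zeta)\,y_t(a/q)$ in $Y_N$ is at most $Q^{o(1)}\mathcal T$, where $\mathcal T:=(Q^2\epsilon^2\zeta|N|^{-2})^d$.
\end{proposition}

\begin{proof}
Note that $Q^d\leq\mathcal T$. Fix representatives modulo $q$. For each pair there is $\gamma\in\Gamma_1(N)$ such that
\[
u(a'/q)\,\gamma\,u(-a/q)=\begin{pmatrix}A/q&B/q^2\\C&D/q\end{pmatrix},
\]
where $A,B,C,D\in\OO$ satisfy $AD-BC=q^2$ and
\[
|A-q|,\ |D-q|\leq\epsilon Q,\qquad|B|\leq\epsilon Q^2e^{-t},\qquad|C|\leq\zeta e^t.
\]
If $C=0$, then $\gamma$ is unipotent and $\dist((a'-a)/q,\OO)\leq\epsilon e^{-t}$. There are $\ll Q^d(1+\epsilon Qe^{-t})^d\ll\mathcal T$ such pairs.

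Assume $C\neq0$ and fix $g:=\gcd(C,q)$, in one of $Q^{o(1)}$ ways. We have $N\mid g$. The formulas
\[
A=\gamma_{11}q+a'C,\quad D=\gamma_{22}q-aC,\quad B=\gamma_{12}q^2+(a'\gamma_{22}-a\gamma_{11})q-aa'C
\]
show that $g$ divides $A$, $B$, and $D$. Given $(A,B,C,D)$ and $a'$, the class of $a$ is determined by the condition $\gamma\in\Gamma$. Since $\gamma_{11}\equiv1$ modulo $N$, we also have $a'(C/N)\equiv(A-q)/N$ modulo $q$. Thus each quadruple comes from at most $|g|^d$ pairs, and from at most $|g/N|^d$ pairs when $p^v\nmid g$.

If $B=0$, there are $Q^{o(1)}$ choices of $(A,D)$ and $O((Q/|g|)^d)$ choices of $C$. This gives at most $Q^{d+o(1)}$ pairs.

Now let $B\neq0$, so that $0<|BC|\leq\epsilon\zeta Q^2$ and $g^2\mid BC$. Suppose first that $|g|\geq|N|^2/\epsilon$. There are $O((\epsilon\zeta Q^2|g|^{-2})^d)$ values of $BC$, and each determines $Q^{o(1)}$ quadruples by the divisor bound. The number of pairs is at most $Q^{o(1)}(\epsilon\zeta Q^2/|g|)^d\leq Q^{o(1)}\mathcal T$.

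Finally, suppose that $|g|<|N|^2/\epsilon$. By \eqref{E:paircond}, $p^v\nmid g$ and $|g|\leq\epsilon\zeta Q$. There are $O((\epsilon Q/|g|)^d)$ choices of $A$. Since $|D-q^2/A|\leq2\epsilon\zeta Q$, there are then $O((\epsilon\zeta Q/|g|)^d)$ choices of $D$, followed by $Q^{o(1)}$ choices of $(B,C)$. Multiplying by $|g/N|^d$ and using $|g|\geq|N|$, we again get at most $Q^{o(1)}\mathcal T$ pairs.
\end{proof}

\section{Proof of Theorem \ref{T:equi}}\label{S:equi}
We first show that a suitably oscillating function of $x_t(a/q)$ is uncorrelated with any product of earlier observables. Afterward, we decompose $V$ into boundedly many terms of this kind.

\subsection{Choice of parameters}
The order of the following choices matters.
\begin{enumerate}[\rm i.]
\item Take $\alpha\leq\min\{\delta_1/8,\ 2-\tau,\ 1/\#S,\ 1/4\}$ small enough for Proposition \ref{P:cubes}.
\item Choose $p\in S$ whose exact power in $q$ satisfies $|p^v|\geq Q^\alpha$. Let $k$ be the largest power of $p$ with $|k|\leq Q^{\alpha/16}$, and put $N:=k^4$.
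\item Put $m:=\lceil96/\alpha\rceil$, so that $|k|^{-m}\ll Q^{-6}$.
\item Put $\eps:=Q^{-\eta}$ and $\eps_1:=\eps^6$, where $\eta=\eta(S,\tau)\in(0,1/16)$ is so small that
\[
\eps_1\geq Q^{-\delta_1/20},\qquad\eps_1^3\geq Q^{-\alpha/2},\qquad|k|^{-\theta_{2m}}\leq\eps^6.
\]
\item Put $\ell:=\lceil12/\eta\rceil$, $\nu:=1/(3\ell)$, and $\kappa:=\frac1{2\ell}\min\{\frac1{2m},\frac\eta2,\nu\}$.
\end{enumerate}
Let $f$, $w_j$, and $t_j$ be as in Theorem \ref{T:equi}. The sum of their Lipschitz constants is at most $\Lambda:=\eps^{-1/2}$. Define
\[
U_t(z):=f(z)\prod_{t_j<t}w_j(x_{t_j}(z)).
\]

\subsection{Removing the last block}
\begin{proposition}\label{P:main}
Let $Q^{1/2}\leq e^t\leq Q^\tau$. Suppose that $\Phi:X\to\C$ satisfies $|\Phi|\leq1$, $\Lip(\Phi)\ll\eps^{-5}$, and
\begin{equation}\label{E:osc}
\int_X\Phi(x)\overline{\Phi(u(\xi)x)}\,dx\ll\eps^{1/2}\qquad\text{for }|\xi|\geq\eps^2.
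\end{equation}
Then $\E_aU_t(a/q)\Phi(x_t(a/q))\ll Q^{-\kappa}$.
\end{proposition}

\begin{proof}
Write $y(a):=y_t(a/q)\in Y_N$. Define $t_*<t$ and $\zeta$ by
\[
e^{t_*}:=Q^\alpha\max\{1,e^t/Q\},\qquad\zeta:=\eps_1e^{t_*-t}.
\]

\smallskip\noindent\textbf{Step I: two partitions.}
Let $\II$ be the partition associated with $P:=\lceil e^{t_*}/\eps\rceil$. Corollary \ref{C:dens} applies to it. In particular, the set
\[
\Omega':=\{a\in\Omega:\lambda(x_t(a/q))\geq\eps^{1/2}\}
\]
omits a proportion $O(\eps^{1/2})$ of $\Omega$.

Put $\BB:=\BB(\eps,\eps_1,\zeta)$. This set is symmetric. Since $\eps\zeta=o(\eps_1)$, its Haar measure in $G$ is $\asymp(\eps\eps_1\zeta)^d$, and $\BB^4\subseteq\BB(C_1\eps,C_1\eps_1,C_1\zeta)$ for an absolute constant $C_1$. Choose a maximal subset of $\Omega'$ for which the sets $\BB y(a)$ are disjoint. The injectivity radius at these points is $\gg\eps^{1/2}$, so their number is
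\begin{equation}\label{E:cells}
\ll|N|^{2d}(\eps\eps_1\zeta)^{-d}.
\end{equation}
Assign each $a\in\Omega'$ to a chosen point $a'$ with $\BB y(a)\cap\BB y(a')\neq\varnothing$. The resulting classes and the singletons outside $\Omega'$ form a partition $\JJ$ of $\Omega$. For $a,a'$ in the same cell of $\JJ$, fix $h(a,a')\in\BB^4$ with $y(a')=h(a,a')y(a)$. Let $\xi(a,a')$ be its upper right entry.

Let $C_2$ be a large absolute constant. Call $a\in\Omega'$ \emph{typical} if both of the following hold:
\begin{enumerate}[\rm i.]
\item its $\JJ$-cell has density at least $Q^{-\nu}(\eps\eps_1\zeta)^d|N|^{-2d}$ in $\Omega$;
\item the set of $a'$ with $y(a')\in\BB(C_2\eps_1,C_2\eps_1,C_2\zeta)y(a)$ has density at most $Q^{2\nu}(\eps_1^2\zeta)^d|N|^{-2d}$.
\end{enumerate}
We have $|N|^2\leq Q^{\alpha/2}$, $Q\zeta\geq\eps_1Q^\alpha$, and $\eps_1Q^\alpha\leq e^t\zeta\leq\eps_1Q$. So \eqref{E:paircond} holds for $C_2\eps_1$ and $C_2\zeta$. By \eqref{E:cells}, Proposition \ref{P:pairs}, and Markov's inequality, the proportion of atypical points is $O(\eps^{1/2}+Q^{-\nu})$.

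Fix $a\in\Omega$ and $\xi_0\in\F$, and let $a'$ be uniform in the $\JJ$-cell of $a$. We claim that
\begin{equation}\label{E:fresh}
\mathbb P\big(a'\text{ is typical and }|\xi(a,a')-\xi_0|\leq\eps_1\big)\leq Q^{3\nu}(\eps_1/\eps)^d.
\end{equation}
Indeed, if $a'$ and $a''$ both belong to this event, then multiplying out the matrices shows that $h(a,a'')h(a,a')^{-1}\in\BB(C_2\eps_1,C_2\eps_1,C_2\zeta)$. The claim follows from the two properties of the typical point $a'$.

\smallskip\noindent\textbf{Step II: translations.}
Let $\RR$ consist of the numbers $j/k^2$, where $j$ runs over representatives of $\OO/k$. For $r\in\RR$, we have $\rad(q)\mid qr$, so $a\mapsto a+qr$ permutes $\Omega$. Put $\Phi_r(a):=\Phi(\pi_ry(a))$. By \eqref{E:pi}, the average that we want to bound equals
\[
\E_aU_t(a/q+r)\Phi_r(a)\qquad\text{for every }r\in\RR.
\]
The factor $U_{t_*}(a/q+r)$ varies by $O(\Lambda\eps)$ on a cell of $\II$, because $\Lip(U_{t_*})\ll\Lambda e^{t_*}$. For $t_*\leq t_j<t$ and $h\in\BB^4$, we have $g_{t_j-t}hg_{t-t_j}=I+O(\eps)$. Since $\pi_r$ is equivariant, the product of the remaining factors of $U_t(a/q+r)$ varies by $O(\Lambda\eps)$ on a cell of $\JJ$.

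Hence, up to $O(\eps^{1/2})$, our average is $\E_aF_r(a)G_r(a)\Phi_r(a)$, where $F_r$ is $\II$-measurable, $G_r$ is $\JJ$-measurable, and both are bounded by $1$. It suffices to prove that
\[
\rho:=\min_{r\in\RR}|\E_aF_rG_r\Phi_r|\ll Q^{-\kappa}.
\]

\smallskip\noindent\textbf{Step III: a random path.}
Let $\Pi_{\II}$ and $\Pi_{\JJ}$ be the conditional expectations on $L^2(\Omega)$. The operator $T_r:=\Pi_{\II}\overline{\Phi_r}\,\Pi_{\JJ}\Phi_r\Pi_{\II}$ is positive semidefinite, and
\[
\langle T_rF_r,F_r\rangle=\|\Pi_{\JJ}(\Phi_rF_r)\|_2^2\geq\rho^2.
\]
As $\|F_r\|_2\leq1$, the spectral theorem and H\"older's inequality give $\langle T_r^\ell F_r,F_r\rangle\geq\rho^{2\ell}$.

Choose $b_0'$ uniformly in $\Omega$. For $i=1,\dots,\ell$, choose $b_i$ uniformly in the $\II$-cell of $b_{i-1}'$, and then $b_i'$ uniformly in the $\JJ$-cell of $b_i$. Each of these points is uniform in $\Omega$, and the law of the path does not depend on $r$. We have
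\[
\langle T_r^\ell F_r,F_r\rangle=\E\Big[F_r(b_1)\overline{F_r(b_\ell')}\prod_{i=1}^\ell\Phi_r(b_i)\overline{\Phi_r(b_i')}\Big].
\]
Let $\mathcal Z$ be the set of functions $r\mapsto F_r(a)\overline{F_r(a')}$ on $\RR$, where $a,a'\in\Omega$. It has at most $Q^4$ elements, \emph{however long the path is}. Averaging over $r$, we obtain
\begin{equation}\label{E:path}
\rho^{2\ell}\leq\E\max_{Z\in\mathcal Z}\Big|\E_{r\in\RR}Z(r)\prod_{i=1}^\ell\Phi_r(b_i)\overline{\Phi_r(b_i')}\Big|.
\end{equation}

\smallskip\noindent\textbf{Step IV: comparison with independent variables.}
Let $y_i$ be obtained from $y(b_i)$ by applying a random element of $G$ with the density $\chi$ of Corollary \ref{C:dens}. Let $\xi_i$ be $\xi(b_i,b_i')$ plus a uniform element of $B(0,\eps_1)$. All these perturbations are independent of one another and of the path. With $\Theta_\xi(x):=\Phi(x)\overline{\Phi(u(\xi)x)}$, we have
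\[
\Phi_r(b_i)\overline{\Phi_r(b_i')}=\Theta_{\xi_i}(\pi_ry_i)+O(\eps),
\]
because $h(b_i,b_i')=u(\xi_i)+O(\eps_1)$ and $\eps_1\Lip(\Phi)\ll\eps$. For $Z\in\mathcal Z$, define
\[
S_Z:=\E_{r\in\RR}Z(r)\prod_{i=1}^\ell\Theta_{\xi_i}(\pi_ry_i).
\]
This is a function of $(y_i,\xi_i)_{i\leq\ell}$, bounded by $1$.

Let $\mathcal G$ be the event that, for each $i$, the point $b_i'$ is typical and $D_C(y_i)\leq2$, where $C$ is the $\II$-cell of $b_i$. Since $\int_{\{D_C>2\}}D_C\leq2\int|D_C-1|$, Corollary \ref{C:dens} and Step I show that $\mathcal G$ fails with probability $O(\eps^{1/2}+Q^{-\nu})$. So \eqref{E:path} yields
\begin{equation}\label{E:red}
\rho^{2\ell}\ll\eps^{1/2}+Q^{-\nu}+\Big(\sum_{Z\in\mathcal Z}\E\big[\mathbf 1_{\mathcal G}|S_Z|^{2m}\big]\Big)^{1/(2m)}.
\end{equation}

Write $\E^*$ for the expectation under which all the $y_i$ and $\xi_i$ are independent, $y_i$ is Haar distributed, and $\xi_i$ is uniform in $B(0,2C_1\eps)$. Condition on all the choices up to and including $b_i$ and $y_i$. By \eqref{E:fresh}, the law of $\xi_i$, restricted to the event that $b_i'$ is typical, has Lebesgue density $O(Q^{3\nu}\eps^{-d})$. Condition instead on all the choices preceding $b_i$. Then the law of $y_i$, restricted to $\{D_C\leq2\}$, has density at most $2$. Integrating out $\xi_\ell,y_\ell,\dots,\xi_1,y_1$ in this order, we get
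\begin{equation}\label{E:dom}
\E\big[\mathbf 1_{\mathcal G}|S_Z|^{2m}\big]\ll Q^{3\nu\ell}\,\E^*|S_Z|^{2m}=Q\,\E^*|S_Z|^{2m}.
\end{equation}

\smallskip\noindent\textbf{Step V: the moment.}
By independence,
\[
\E^*|S_Z|^{2m}\leq\E_{r_1,\dots,r_{2m}\in\RR}\bigg(\E^*_\xi\Big|\int_{Y_N}\prod_{j=1}^m\Theta_\xi(\pi_{r_j}y)\overline{\Theta_\xi(\pi_{r_{m+j}}y)}\,dy\Big|\bigg)^\ell.
\]
The tuples in which no value occurs exactly once form a proportion $O(|k|^{-m})$. For any other tuple, group the factors with equal $r_j$ and apply Proposition \ref{P:multi}. One of the groups is $\Theta_\xi$ or $\overline{\Theta_\xi}$. Hence the inner integral is
\[
\ll\Big|\int_X\Theta_\xi\Big|+\eps^{-5}|k|^{-\theta_{2m}}.
\]
The event $|\xi|<\eps^2$ has probability $O(\eps)$, so \eqref{E:osc} bounds the average over $\xi$ by $O(\eps^{1/2})$. Therefore
\[
\E^*|S_Z|^{2m}\ll|k|^{-m}+\eps^{\ell/2}\ll Q^{-6}.
\]
By \eqref{E:dom}, the sum in \eqref{E:red} is $O(Q^{-1})$. The definition of $\kappa$ now gives $\rho\ll Q^{-\kappa}$.
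\end{proof}

\subsection{Decomposition into blocks}
For a function $\phi$ on $X$, let $\mathsf A_\varrho\phi(x)$ be the average of $\phi(u(\xi)x)$ over $\xi\in B(0,\varrho)$. Define
\[
R_t(x):=\prod_{t_j\geq t}w_j(g_{t_j-t}x),\qquad\Psi_t:=\mathsf A_{\eps^4}R_t,\qquad V_t(z):=U_t(z)\Psi_t(x_t(z)).
\]
Put $t':=t+\log(1/\eps)$. Then $V_{t'}(z)-V_t(z)=U_t(z)\Phi_t(x_t(z))$, where
\begin{equation}\label{E:Phi}
\Phi_t(x):=\Psi_{t'}(g_{t'-t}x)\prod_{t\leq t_j<t'}w_j(g_{t_j-t}x)-\Psi_t(x).
\end{equation}

\begin{lemma}\label{L:block}
We have $\Lip(\Psi_t)\ll\eps^{-4}$, and $\Phi_t/2$ satisfies the hypotheses on $\Phi$ in Proposition \ref{P:main}.
\end{lemma}

\begin{proof}
Let $h=I+O(\delta)$ be lower triangular, with $\delta$ small. Conjugation by $g_s$, $s\geq0$, does not expand $h$, so $R_t(hx)=R_t(x)+O(\Lambda\delta)$. In \eqref{E:hol}, for $|\xi|\leq1$, we have $l=I+O(\delta)$, and the map $\xi\mapsto\xi'$ fixes $0$ and has derivative $1+O(\delta)$. It therefore changes the uniform measure on $B(0,\eps^4)$ by $O(\delta)$ in total variation. Consequently, $\Psi_t(hx)=\Psi_t(x)+O(\Lambda\delta)$. Clearly, we also have $\Psi_t(u(\xi)x)=\Psi_t(x)+O(|\xi|\eps^{-4})$. It follows that $\Lip(\Psi_t)\ll\eps^{-4}$ and $\Lip(\Phi_t)\ll\eps^{-5}$. Since diagonal matrices commute, it also follows that
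\begin{equation}\label{E:diag}
\Phi_t(\Delta(\omega)x)=\Phi_t(x)+O(\Lambda|\omega-1|)\qquad\text{for $\omega$ near }1.
\end{equation}

The first term of \eqref{E:Phi} equals $\mathsf A_{\eps^5}R_t(x)+O(\Lambda\eps^4)$. Both $\mathsf A_{\eps^3}\mathsf A_{\eps^5}R_t$ and $\mathsf A_{\eps^3}\mathsf A_{\eps^4}R_t$ equal $\mathsf A_{\eps^3}R_t+O(\eps)$. Hence $\mathsf A_{\eps^3}\Phi_t=O(\eps)$ uniformly.

Let $K(\xi):=\int_X\Phi_t(x)\overline{\Phi_t(u(\xi)x)}\,dx$. Substituting $\Delta(\omega)x$ for $x$ and using \eqref{E:diag}, we find $K(\omega^2\xi)=K(\xi)+O(\Lambda|\omega-1|)$. If $|\xi|\geq\eps^2$ and $|\xi'|\leq\eps^3$, then $\xi+\xi'=\omega^2\xi$ with $\omega=1+O(\eps)$. Averaging over $\xi'$ gives
\[
K(\xi)=\int_X\Phi_t(x)\overline{\mathsf A_{\eps^3}\Phi_t(u(\xi)x)}\,dx+O(\Lambda\eps)\ll\eps^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:equi}]
Start at $t=T:=\frac12\log Q$ and replace $t$ with $t'=t+\eta\log Q$ until $t>\tau\log Q$, at which point $V_t=V$. This takes $O(1)$ steps. By Lemma \ref{L:block} and Proposition \ref{P:main},
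\[
\E_aV(a/q)=\E_aV_T(a/q)+O(Q^{-\kappa}).
\]
We have $\Lip(V_T)\ll Q^{1/2}\eps^{-4}\leq Q^{3/4}$, and the points $a/q$ form a union of cosets of a lattice of mesh $O(1/Q)$. So $\E_aV_T(a/q)=\int V_T+O(Q^{-1/4})$. Finally, $\Psi_T(x_T(z))$ is an average of the values $R_T(x_T(z+\xi e^{-T}))$ with $|\xi|\leq\eps^4$, and these translations change $U_T$ by $O(\Lambda\eps^4)$. Thus $\int V_T=\int V+O(\Lambda\eps^4)$.
\end{proof}

\section{Proof of Theorem \ref{T:dim}}\label{S:dim}
Write $D(c):=\dimh\Bad(c)$. By \cite{Jar,DK} and countable stability, $D(c)\to D(0)=d$ as $c\to0$. Put $\sigma:=\kappa/5$ and choose $c_0>0$ such that
\begin{equation}\label{E:c0}
\tau(d-D(c_0))<\sigma d(1-1/\tau).
\end{equation}
The right-hand side is at most $\sigma$. Fix $0\leq c\leq c_0$. Part i of the theorem is the case $c=0$ of part ii. In this section, implied constants may also depend on the thresholds and exponents that we fix.

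Given thresholds $0<c'<c''$ and an interval $J\subseteq[0,\tau\log Q]$, we can find a product $V_J(z)=\prod_jw(x_{t_j}(z))$, with $w:X\to[0,1]$ and $\sum_j\Lip(w)\ll\log Q$, such that
\begin{equation}\label{E:cut}
\min_{t\in J}\lambda(x_t(z))\geq c''\ \Longrightarrow\ V_J(z)=1,\qquad
V_J(z)>0\ \Longrightarrow\ \min_{t\in J}\lambda(x_t(z))\geq c'.
\end{equation}
Indeed, take $w$ equal to $1$ on $\{\lambda\geq c''\}$ and to $0$ on $\{\lambda\leq(c'+c'')/2\}$, and let the $t_j$ form a grid of small fixed mesh in $J$.

\subsection{Upper bound of Hausdorff dimension}
The next lemma is proved by Furstenberg's rescaling argument \cite{Fur}.

\begin{lemma}\label{L:surv}
Let $c'>c$ and $T_0\geq0$. As $T\to\infty$, the set of $z\in\F/\OO$ with $\lambda(x_t(z))\geq c'$ for all $t\in[T_0,T]$ has measure at most $e^{-T(d-D(c)-o(1))}$.
\end{lemma}

\begin{proof}
Otherwise there are $D(c)<s'<s<d$ and arbitrarily large $T$ for which the set contains at least $e^{sT}$ points that are $e^{-T}$-separated. Let $\mu$ be the uniform measure on these points, placed in a unit cube. Among the balls $B(z_0,r)$ with $z_0\in\supp\mu$ and $e^{-T}\leq r\leq2$, choose one that maximizes $\mu(B(z_0,r))r^{-s'}$. The maximum is $\gg1$, whereas $\mu(B(z_0,r))\ll(re^T)^de^{-sT}$. Hence $(re^T)^{d-s'}\gg e^{(s-s')T}$, and $re^T\to\infty$.

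Restrict $\mu$ to this ball, normalize it, and rescale by $\xi=(z-z_0)/r$. By maximality, the new measure gives mass $O(\varrho^{s'})$ to balls of radius $\varrho\geq(re^T)^{-1}$. The point $x:=x_{\log(1/r)}(z_0)$ stays in a fixed compact set. On the support of the new measure, $\lambda(g_tu(\xi)x)\geq c'$ for $T_0+1\leq t\leq\log(re^T)$.

Passing to a limit, we obtain $h\in G$ and a set of $\xi$, of dimension at least $s'$, on which $\lambda(g_tu(\xi)h\Gamma)\geq c'$ for all $t\geq T_0+1$. In \eqref{E:hol}, the matrix $g_tlg_{-t}$ converges to a diagonal matrix, which is a rotation times a time shift. So, by \eqref{E:dani}, the M\"obius map $\xi\mapsto\xi'$ sends this set, minus at most one point, into $\Bad(c)$. This contradicts $s'>D(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dim}: Upper bound]
By countable stability, it suffices to consider the set of $z\in W_{\QQ}(\tau)$, modulo $\OO$, such that $\lambda(x_t(z))\geq c_3$ for all $t\geq T_0$, where $c_3>c$ and $T_0$ are fixed. Each such $z$ is irrational. It therefore lies within $|q|^{-\tau}$ of infinitely many \emph{reduced} fractions $a/q$ with $q\in\QQ_S$.

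Take $c<c_1<c_2<c_3$. If $C$ is a large constant, these fractions satisfy $\lambda(x_t(a/q))\geq c_2$ on $J:=[T_0,\tau\log Q-C]$. Apply Theorem \ref{T:equi} to $V_J$ with the thresholds $c_1<c_2$. By Lemma \ref{L:surv} and \eqref{E:c0}, the number of relevant $a\in\Omega$ is
\[
\ll Q^{d-\tau(d-D(c))+o(1)}+Q^{d-\kappa}\ll Q^{\tau(D(c)+d/\tau-d)+o(1)}.
\]
Since $\sum_{q\in\QQ_S}|q|^{-\delta}<\infty$ for every $\delta>0$, the balls $B(a/q,|q|^{-\tau})$ provide the required covers.
\end{proof}

\subsection{Lower bound of Hausdorff dimension}
Take $s<D(c)$ so close to $D(c)$ that
\begin{equation}\label{E:s}
\tau(d-s)\leq\sigma d(1-1/\tau)\leq\sigma,
\end{equation}
and put $s_*:=s+d/\tau-d$. By countable stability and Frostman's lemma \cite{Fal}, there are $c_5>c$, $T_0\geq0$, and a compactly supported probability measure $\mu_0$ with $\mu_0(B(z,r))\ll r^s$, such that $\lambda(x_t(z))\geq c_5$ for $z\in\supp\mu_0$ and $t\geq T_0$. Fix $c<c_1<c_2<c_3<c_4<c_5$. Define the relatively compact set
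\[
\KK:=\{\Delta(\omega)x_t(z):\ |\omega|=1,\ z\in\supp\mu_0,\ t\geq T_0\}.
\]
We call a compactly supported probability measure \emph{$T$-admissible} if:
\begin{enumerate}[\rm i.]
\item it gives mass $O(r^s)$ to balls of radius $r$, with a constant that may depend on the measure;
\item on its support, $\lambda(x_t(z))\geq c_4$ for all $t\geq T$;
\item on its support, $\dist(x_t(z),\KK)\to0$ uniformly as $t\to\infty$.
\end{enumerate}
Thus $\mu_0$ is $T_0$-admissible.

\begin{lemma}\label{L:copy}
There is an absolute constant $C_3$ such that the following holds for every small $r_0>0$. If $\dist(x_T(z_0),\KK)\leq2r_0$, then $B(z_0,C_3r_0e^{-T})$ carries a $T$-admissible measure that gives mass $O_{r_0}((re^T)^s)$ to balls of radius $r$. The implied constant is independent of $z_0$ and $T$.
\end{lemma}

\begin{proof}
Choose finitely many pairs $(z_j,t_j)\in\supp\mu_0\times[T_0,\infty)$ such that the rotations of the points $x_{t_j}(z_j)$ are $r_0$-dense in $\KK$. Then $x_T(z_0)=\Delta(\omega)hx_{t_j}(z_j)$ for some $j$, with $|\omega|=1$ and $h=I+O(r_0)$. By \eqref{E:hol}, for $|\xi|\leq C_3r_0$,
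\[
x_T(z)=\Delta(\omega)\,l\,x_{t_j}(z'),\qquad z:=z_0+\omega^2\xi e^{-T},\quad z':=z_j+\xi'e^{-t_j},
\]
where $l=I+O(r_0)$ is lower triangular. The map $\xi\mapsto\xi'$ is uniformly bi-Lipschitz, and its image contains $B(0,r_0)$ if $C_3$ is large.

Transport the normalized restriction of $\mu_0$ to $B(z_j,r_0e^{-t_j})$ by the map $z'\mapsto z$. The bound for balls holds because there are only finitely many $j$. For $t\geq0$, we have
\[
x_{T+t}(z)=\Delta(\omega)(g_tlg_{-t})x_{t_j+t}(z').
\]
Here $g_tlg_{-t}=I+O(r_0)$, and it converges uniformly to a diagonal matrix. This gives the remaining two properties.
\end{proof}

\subsubsection{Construction of a Cantor subset}
Fix a small $r_0$ for which Lemma \ref{L:copy} holds. We construct $T_i$-admissible measures $\mu_i$ inductively. Given $\mu_{i-1}$, choose $q\in\QQ$ with $Q=Q_i$ very large in terms of all the earlier choices, and put $T_i:=\tau\log Q$. The symbol $\gg_i$ allows dependence on those earlier choices, but not on $q$.

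Divide $\F$ into cubes of side $Q^{-\sigma}$, and discard the cubes of $\mu_{i-1}$-mass less than $Q^{-3\sigma}$. All our measures are supported in a fixed bounded set and $d\leq2$, so the discarded mass is $O(Q^{-\sigma})$. For a remaining cube $C$, take a cutoff $f$ equal to $1$ on the concentric cube $2C$ and supported in $3C$, with $\Lip(f)\ll Q^\sigma$. We also regard $f$ as a function on $\F/\OO$. Take a Lipschitz cutoff $w_*$ on $X$, equal to $1$ within $r_0$ of $\KK$ and to $0$ beyond $2r_0$. Using the thresholds $c_2<c_3$ in \eqref{E:cut}, put
\[
V(z):=f(z)\,V_{[T_{i-1},T_i]}(z)\,w_*(x_{T_i}(z)).
\]
By admissibility, $V=1$ within $r_1Q^{-\tau}$ of $C\cap\supp\mu_{i-1}$, for a small constant $r_1>0$. The bound for balls then implies
\[
\int V\gg_i\mu_{i-1}(C)Q^{-\tau(d-s)}\geq Q^{-4\sigma}.
\]
This dominates $Q^{-\kappa}$. So, by Theorem \ref{T:equi}, the number of reduced fractions $a/q\in3C$ with $V(a/q)>0$ is
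\begin{equation}\label{E:count}
\gg_i\mu_{i-1}(C)\,Q^{\tau s_*}.
\end{equation}
Share the mass of $C$ equally among these fractions. Replace each resulting point mass with the corresponding multiple of the measure from Lemma \ref{L:copy}, with $z_0=a/q$ and $T=T_i$. Sum over $C$ and normalize. The result is a $T_i$-admissible measure $\mu_i$.

\subsubsection{A probability measure on the Cantor subset}
In passing from $\mu_{i-1}$ to $\mu_i$, we delete mass $O(Q_i^{-\sigma})$, move the rest by $O(Q_i^{-\sigma})$, and normalize. If the $Q_i$ grow fast enough, the measures $\mu_i$ converge weakly to a probability measure $\mu$. Its support lies within $O(Q_{i+1}^{-\sigma})$ of $\supp\mu_i$. Moreover, for an absolute constant $C_4$,
\begin{equation}\label{E:lim}
\mu(B(z,r))\ll\mu_i(B(z,C_4r))\qquad\text{whenever }r\geq Q_{i+1}^{-\sigma}.
\end{equation}
Each $z\in\supp\mu$ is thus within $2C_3r_0Q_i^{-\tau}$ of a fraction selected at stage $i$, for every $i$. If $r_0$ was chosen small enough, this gives $z\in W_{\QQ}(\tau)$. Together with \eqref{E:cut}, it also gives $\lambda(x_t(z))\geq c_1$ on each interval $[T_{i-1},T_i]$. Therefore
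\[
\supp\mu\subseteq\Bad(c)\cap W_{\QQ}(\tau).
\]

\subsubsection{Estimate of $\mu(B(z,r))$}
Let $Q_{i+1}^{-\sigma}\leq r<Q_i^{-\sigma}$ and write $Q=Q_i$. Each fraction belongs to $O(1)$ of the cubes $3C$. By \eqref{E:count}, it receives mass at most $Q^{-\tau s_*+o(1)}$, where $o(1)\to0$ as $i\to\infty$ because $Q_i$ is chosen last. The fractions are $Q^{-1}$-separated. So \eqref{E:lim} and Lemma \ref{L:copy} give
\[
\mu(B(z,r))\ll Q^{-\tau s_*+o(1)}\cdot
\begin{cases}
(rQ)^d,&Q^{-1}\leq r<Q^{-\sigma},\\
1,&Q^{-\tau}\leq r<Q^{-1},\\
(rQ^\tau)^s,&r<Q^{-\tau}.
\end{cases}
\]
In the first case, \eqref{E:s} gives
\[
Q^{-\tau s_*}(rQ)^d=r^dQ^{\tau(d-s)}\leq r^{d/\tau}\leq r^{s_*}.
\]
In the second case, $Q^{-\tau s_*}\leq r^{s_*}$. In the third, $Q^{-\tau s_*}(rQ^\tau)^s\leq r^{s_*}$ because $s_*\leq s$. As $Q\leq r^{-1/\sigma}$, we conclude that $\mu(B(z,r))\ll r^{s_*-o(1)}$ as $r\to0$.

\begin{proof}[Proof of Theorem \ref{T:dim}: Lower bound]
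By the Mass Distribution Principle \cite{Fal}, the set $\Bad(c)\cap W_{\QQ}(\tau)$ has dimension at least $s_*$. Let $s\to D(c)$.
\end{proof}

\section{Proof of Theorem \ref{T:zar}}\label{S:zar}
Put $\tau:=2-\delta$, and take $s<d$ with $\tau(d-s)<\min\{\delta,\kappa\}$. Let $\mu_0$, $T_0$, and $c_2<c_3<c_5$ be as in the previous section, with $c=0$, and put $J:=[T_0,\tau\log Q]$. The function $V_J$ with thresholds $c_2<c_3$ equals $1$ on a neighborhood of $\supp\mu_0$ of radius $\gg Q^{-\tau}$. Hence $\int V_J\gg Q^{-\tau(d-s)}$. By Theorem \ref{T:equi}, for large $Q$ there are at least $Q^{d-\delta}$ classes $a\in\Omega$ with $V_J(a/q)>0$.

Let $z=a/q$ be one of these fractions. Since $\lambda(x_t(z))\geq e^{-t}$ for all $t\geq0$, we have
\[
\lambda(x_t(z))\geq c_*:=\min\{c_2,e^{-T_0}\}\qquad\text{for }0\leq t\leq\tau\log Q.
\]
Let $p_j/q_j$ be a convergent of $z$ with $|q_j|\leq Q^{1-\delta}$. The time $t$ given by $e^t=2|q_j|^2/c_*$ lies in this range. The second coordinate of the lattice vector $(e^{t/2}(q_jz-p_j),e^{-t/2}q_j)$ has squared modulus $c_*/2$. So $e^t|q_jz-p_j|^2\geq c_*$, that is, $|q_j||q_jz-p_j|\geq c_*/\sqrt2$.

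For both regular and Hurwitz continued fractions (see \cite[Section 4]{BGH}), we have
\[
|q_j||q_jz-p_j|=\Big|a_{j+1}+z_{j+1}+\frac{q_{j-1}}{q_j}\Big|^{-1},
\]
where the remainder $z_{j+1}$ and the quotient $q_{j-1}/q_j$ have modulus at most $1$. Therefore $|a_{j+1}|\leq M:=2+\sqrt2/c_*$.\qed

\section{Concluding remarks and open problems}\label{S:end}
We have not proved Zaremba's conjecture for Hurwitz continued fractions. Two restrictions separate our results from it.

The first is the condition $\tau<2$. It is what leaves the two partitions in Proposition \ref{P:main} enough freedom to resample the last block, and our exponent $\kappa$ tends to $0$ as $\tau\to2$. It would be interesting to know whether $\Bad\cap W_{\QQ}(2)$ has dimension $d/2$.

The second is the shape of the denominator. We use that the fractions $a/q$ are permuted by polynomially many translations with a small common denominator. A prime denominator has no such symmetry. Does Theorem \ref{T:equi} hold for all $q\in\OO$?

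Finally, Theorem \ref{T:dim} concerns sets defined by an approximation constant. We expect the same formula for the set of complex numbers whose Hurwitz partial quotients are bounded by a given large $M$. Deducing it from Theorem \ref{T:equi} would require a description of this condition by Lipschitz functions on $X$, for which the geometry of cylinders developed in \cite{BGH} should be useful.

\end{document}
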